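# Exact contraction rates for Gaussian inclusion priors in ill-posed inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast star-shaped and level set posteriors recover inclusions in nonlinear inverse problems. We first weaken the uniform Hölder hypothesis in the consistency theorem of Afkham, Knudsen, Rasmussen and Tarvainen. We then consider interfaces of Sobolev smoothness $s$ and forward maps that smooth by $t\ge0$ derivatives. For $t\le s+\frac12$, the star-shaped prior and the unsmoothed level set prior, conditioned on transversality, attain the minimax rate with no logarithmic loss. A hierarchical version does so without knowledge of $s$. For $t>s+\frac12$ we obtain a polynomially slower rate, and we prove that no rescaling of the star-shaped prior improves it uniformly over forward maps. The results apply to photoacoustic and X-ray tomography.

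## 1 Introduction

Many imaging problems ask for a piecewise constant coefficient $\gamma$ from indirect, noisy data. A common Bayesian strategy is to write $\gamma=\Phi(\theta)$, where $\theta$ is a Gaussian random field and $\Phi$ turns it into a star-shaped set or a family of level sets [2, 3].

Afkham, Knudsen, Rasmussen and Tarvainen [1] gave a frequentist justification of this strategy, building on [4, 5, 6]. Their Theorem 3.1 assumes, uniformly on bounded sets of parameters, that $\Phi:L^\infty\to L^2$ is Hölder of order $\zeta$, that the forward map $\mathcal G$ is Hölder of order $\eta$ on $L^2$, and that $\mathcal G^{-1}$ has a modulus of continuity $f$. For a rescaled field in $d'$ variables whose reproducing kernel Hilbert space (RKHS) embeds in $H^\delta$, it gives the contraction rate
$$f\big(Cn^{-\eta\zeta\delta/(2\eta\zeta\delta+d')}\big).\tag{1.1}$$
This theorem does not cover the level set map, which has to be smoothed, at a polynomial cost in the rate. It does not use the smoothing property of $\mathcal G$, and its prior depends on $\delta$.

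For directly observed images, the minimax rates are classical [10, 11], and adaptive posteriors on star-shaped boundaries reach them up to logarithms [7, 8]. For nonlinear inverse problems with smooth coefficients, adaptive posterior rates, again up to logarithms, were recently proved in [9]. Edge estimation from indirect data has been studied with non-Bayesian methods. See [12] for $C^2$ edges in planar tomography, [14] for convex sets, and [13] for one-dimensional change points, where a transition at $t=\frac12$ already appears.

Let $m=d-1$ be the dimension of the interfaces and $s$ their smoothness. Suppose that $\|\mathcal G(\gamma_1)-\mathcal G(\gamma_2)\|$ is comparable to $\|\gamma_1-\gamma_2\|_{H^{-t}}$. We show that the posterior expectation of the squared $L^2$ error is $O(\rho_n)$, where
$$\rho_n=\begin{cases} n^{-s/((1+2t)s+m)}, & 0\le t<\frac12,\\ (n\log n)^{-s/(2s+m)}, & t=\frac12,\\ n^{-s/(2s+2t-1+m)}, & \frac12<t\le s+\frac12,\\ n^{-\frac{2s}{4s+m}\cdot\frac{s}{s+t-1/2}}, & t>s+\frac12.\end{cases}\tag{1.2}$$

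The main results are the following.

- Theorem 3.1 contains (1.1). It asks for continuity of $\mathcal G\circ\Phi$ only on each of exponentially many pieces, in a seminorm that may depend on the piece.
- Theorem 4.1 proves (1.2) for the star-shaped prior and for the unsmoothed level set prior conditioned on transversality. In the first three regimes no estimator does better (Proposition 4.3).
- Theorem 4.2 attains the rates of these three regimes when $s$ is unknown.
- Theorem 4.4 shows that the fourth rate, which is not minimax, is exact for the star-shaped prior. Thus this prior can be scaled to be minimax uniformly over such forward maps if and only if $t\le s+\frac12$.

For example, in the photoacoustic problem of [1], the $L^2$ rate for level sets improves from $n^{-\delta/(2\delta+3d)}$ to the optimal $n^{-(2\delta-1)/(4\delta+4d-6)}$.

Section 2 fixes the statistical model, and Section 3 contains the general theorem. Section 4 treats inclusions, Section 5 gives examples, and Section 6 lists what remains open. The longer proofs are in the appendices. The letters $c,C$ denote positive constants that may change from line to line.

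## 2 The Bayesian setting

Let $D$ be a bounded domain or a torus, and let $L^2_\Lambda(D)$ consist of the functions with values in $[\Lambda^{-1},\Lambda]$. We observe
$$Y=\mathcal G(\gamma)+n^{-1/2}\xi,$$
where $\xi$ is white noise on a separable Hilbert space $\mathcal Y$ and $\mathcal G:L^2_\Lambda(D)\to\mathcal Y$ is Borel.

Let $\Theta_0$ be an open subset of a separable Banach space $\Theta$, and let $\Phi:\Theta_0\to L^2_\Lambda(D)$ be Borel. Put $F=\mathcal G\circ\Phi$ and $d_{\mathcal G}(\theta_1,\theta_2)=\|F(\theta_1)-F(\theta_2)\|$. A prior is a nonzero measure $\Pi$ on $\Theta_0$ of mass at most one. It need not be normalized, since the posterior is
$$\Pi(d\theta\mid Y)\propto\exp\big(n\langle Y,F(\theta)\rangle-\tfrac n2\|F(\theta)\|^2\big)\,\Pi(d\theta).$$
We write $\gamma=\Phi(\theta)$, and $\mathbb E$ denotes expectation under the ground truth $\gamma_0=\Phi(\theta_0)$.

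### 2.1 Posterior consistency

We use the following form of the theorem of Ghosal, Ghosh and van der Vaart [4]. It is proved in Appendix B.

**Condition A.** Let $N=nr^2\ge1$ and $C_1\ge2$, and let $\mathcal A\subset\Theta_0$ be Borel.

- **A.1** $\Pi(d_{\mathcal G}(\theta,\theta_0)\le C_1r)\ge e^{-C_1N}$.
- **A.2** $\Pi(\Theta_0\setminus\mathcal A)\le e^{-4C_1^2N}$.
- **A.3** $\mathcal A$ is covered by $e^{C_2N}$ sets of $d_{\mathcal G}$-diameter at most $C_2r$.

**Theorem 2.1.** *Under Condition A there is $C_0=C_0(C_1,C_2)$ such that*
$$\mathbb E\,\Pi\big(\theta\notin\mathcal A\text{ or }d_{\mathcal G}(\theta,\theta_0)>C_0r\mid Y\big)\le4e^{-C_1N}.$$

## 3 Posterior consistency for piecewise continuous parametrizations

Let $\theta'$ be a centred Gaussian element of $\Theta$ with RKHS $\mathcal H$. Let $N=N_n\to\infty$ and $r_n=(N/n)^{1/2}$. Denote by $\mu_n$ the law of $N^{-1/2}\theta'$, and let the prior $\Pi_n$ be the restriction of $\mu_n$ to $\Theta_0$. For $M>0$ and a fixed $R>0$, put
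$$\mathcal S(M)=\{\theta\in\Theta_0:\|\theta\|_\Theta\le M\},$$
$$\mathcal F=\{\theta_0:\|\theta_0\|_{\mathcal H}\le R,\ \ \theta_0+w\in\Theta_0\text{ whenever }\|w\|_\Theta\le1/R\}.$$

**Condition 1** (Piecewise continuity). For every $M$ there is $C$ such that, for large $n$, the set $\mathcal S(M)$ is a union of at most $e^{CN}$ pieces $P$ with the following property. There is a closed, convex, symmetric set $B_P$ with $\mu_n(B_P)\ge e^{-CN}$ such that each set $P\cap(\vartheta+3B_P)$, $\vartheta\in\Theta$, is covered by $e^{CN}$ sets of $d_{\mathcal G}$-diameter at most $Cr_n$.

**Condition 2** (Behaviour at the truth). There is $C$ such that, for large $n$ and each $\theta_0\in\mathcal F$, there are $g$ with $\|g\|_{\mathcal H}\le C$ and a Borel set $E$ with $\mu_n(E)\ge e^{-CN}$ such that
$$g+E\subset\{\theta\in\Theta_0:d_{\mathcal G}(\theta,\theta_0)\le Cr_n\}.$$

**Theorem 3.1.** *Assume Conditions 1 and 2, and let $b>0$. There are $M$ and $C_0$ such that, for large $n$,*
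$$\sup_{\theta_0\in\mathcal F}\mathbb E\,\Pi_n\big(\theta\notin\mathcal S(M)\text{ or }d_{\mathcal G}(\theta,\theta_0)>C_0r_n\mid Y\big)\le4e^{-bN}.$$
*If $\|\gamma-\gamma_0\|_{L^2(D)}\le f(d_{\mathcal G}(\theta,\theta_0))$ on $\mathcal S(M)$ for an increasing function $f$, then the posterior mean has squared $L^2(D)$ risk at most $f(C_0r_n)^2+Ce^{-bN}$.*

To recover [1, Theorem 3.1], recall from [18] that $\mathcal H\subset H^\delta$, $\delta>d'/2$, implies
$$\Pr(\|\theta'\|_\infty\le x)\ge\exp\big(-C-Cx^{-2d'/(2\delta-d')}\big),\qquad x>0.\tag{3.1}$$
Take $\Theta_0=\Theta=H^\beta$ as in [1], $N=n^{d'/(2\eta\zeta\delta+d')}$, and a single piece with $B=\{\|w\|_\infty\le N^{-\delta/d'}\}$. In Condition 2 take $g=\theta_0$ and $E=B\cap\{\|w\|_\Theta\le1\}$. This gives (1.1).

### 3.1 Excess mass and metric entropy

Let $\mu$ be a centred Gaussian measure on $\Theta$ with RKHS norm $\|\cdot\|_\mu$. Let $B,B'$ be closed, convex and symmetric, and let $E$ be Borel. We use the following facts; see [6, 15, 24].

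- **(G1)** $\mu(g+E)\ge\mu(E)^2e^{-\|g\|_\mu^2}$, by the Cameron–Martin formula and Cauchy–Schwarz.
- **(G2)** $\mu(\vartheta+B)\le\mu(B)$ (Anderson).
- **(G3)** $\mu(B\cap B')\ge\mu(B)\mu(B')$ (Royen [16]).
- **(G4)** If $\mu(B)\ge e^{-x^2/2}$ and $y\ge x\ge0$, the complement of $B+\{\|g\|_\mu\le y\}$ has measure at most $e^{-(y-x)^2/2}$ (Borell).

The next lemma applies the arguments of [17, 19] to each piece.

**Lemma 3.2.** *Suppose that $\mathcal S(M)$ is decomposed as in Condition 1, with $\mu$ in place of $\mu_n$. Put*
$$\mathcal K=\{\|g\|_\mu\le L\sqrt N\},\qquad\mathcal A=\mathcal S(M)\cap\bigcap_P(B_P+\mathcal K).$$
*Then $\mathcal A$ is covered by $e^{(4C+L^2)N}$ sets of diameter at most $Cr_n$. Moreover, for any $C'$, we have $\mu(\mathcal S(M)\setminus\mathcal A)\le e^{-C'N}$ once $L\ge L(C,C')$.*

*Proof.* The set $\mathcal A$ is Borel because $\mathcal K$ is compact. By (G4) and a union bound, the excess mass is at most $\exp(CN-(L-\sqrt{2C})^2N/2)$.

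For each $P$, choose a maximal family of points $g_i\in\mathcal K$ with disjoint translates $g_i+B_P$. By (G1) it has at most $e^{(2C+L^2)N}$ members. Maximality gives $\mathcal K\subset\bigcup_i(g_i+2B_P)$. Hence $\mathcal A\cap P\subset\bigcup_iP\cap(g_i+3B_P)$, and Condition 1 finishes the proof. ∎

*Proof of Theorem 3.1.* Condition 2 and (G1) give A.1, and we may increase $C_1$ so that $C_1\ge b$. By Fernique's theorem, $\mu_n(\|\theta\|_\Theta>M)\le e^{-cM^2N}$ for large $M$. Choose first $M$ and then $L$ so that the set $\mathcal A$ of Lemma 3.2 satisfies A.2. It also satisfies A.3, so Theorem 2.1 applies. The last claim follows from Jensen's inequality and the boundedness of $\Phi$. ∎

## 4 Parametrizations for inclusions

From now on $D=\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, and $m=d-1$. A bounded domain is treated by placing it inside the torus. We write $\|\cdot\|_{-t}$ for the norm of $H^{-t}(\mathbb T^d)$.

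The field $\theta$ lives on a manifold $\mathcal X$ of dimension $d'$. We assume that $\mathcal H=H^\delta(\mathcal X)$ with equivalent norms, as for a Matérn field, and that $\Theta$ embeds compactly in $C^1(\mathcal X)$. For instance, $\Theta$ may be the closure of $C^\infty$ in a Hölder space of order slightly above one. The values $\kappa_i\in[\Lambda^{-1},\Lambda]$ below are known and distinct. The interface $\Gamma(\theta)$ is the discontinuity set of $\Phi(\theta)$.

### 4.1 Star-shaped sets

In case **(S)** we take $\mathcal X=\mathbb S^m$, $\delta>1+m/2$ and $s=\delta$. We set
$$\Phi(\theta)=\kappa_1+(\kappa_2-\kappa_1)\mathbf 1_{A(\theta)},\qquad A(\theta)=\{\varrho v:v\in\mathbb S^m,\ 0\le\varrho\le e^{\theta(v)}/12\}.$$
Here $\Theta_0$ is any open subset of $\{\max\theta<1\}$. This normalization keeps $A(\theta)$ inside a fundamental domain.

### 4.2 Level sets

In case **(L)** we take $\mathcal X=\mathbb T^d$, $\delta>2+d/2$ and $s=\delta-\frac12$. For thresholds $-\infty=c_0<c_1<\dots<c_{\mathcal N}=\infty$, set
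$$\Phi(\theta)=\sum_{i=1}^{\mathcal N}\kappa_i\mathbf 1_{\{c_{i-1}\le\theta<c_i\}}.$$
For a fixed $\tau>0$, let $\Theta_0$ be any open subset of the set of transversal functions,
$$\{\theta\in\Theta:\ |\theta-c_i|+|\nabla\theta|>\tau\text{ on }\mathbb T^d\text{ for }1\le i<\mathcal N\}.\tag{4.1}$$

If $2\tau$ is smaller than the gaps between thresholds, (4.1) excludes no ground truth considered in [1]. Indeed, suppose that the $c_i$ are regular values of $\theta_0\in H^\delta$. Compose $\theta_0$ with a smooth increasing function that fixes each $c_i$ and is steep wherever its value is within $\tau$ of a threshold. The result lies in (4.1) and has the same image under $\Phi$.

### 4.3 Contraction rates

**Condition 3** (On the forward map). There are $t\ge0$ and $\eta>0$ such that, for every $M$ and all $\gamma_1,\gamma_2\in\Phi(\mathcal S(M))$,
$$\|\mathcal G(\gamma_1)-\mathcal G(\gamma_2)\|\le C(M)\|\gamma_1-\gamma_2\|_{-t}^\eta.\tag{4.2}$$
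We say that $\mathcal G$ has *degree* $(t,\eta)$ if the reverse inequality also holds, with another constant.

For $t=0$, (4.2) is the forward estimate assumed in [1]. Define
$$\omega_t(h)=\begin{cases}h^{s(t+1/2)},&t<\frac12,\\ h^s\sqrt{\log(1/h)},&t=\frac12,\\ h^{s+t-1/2},&t>\frac12,\end{cases}\qquad h_n(t)=\tilde n^{-1/(A_1s+A_2)}.$$
Here $A_1=\eta\min(1+2t,2)$ and $A_2=m+\eta(2t-1)_+$. We take $\tilde n=n(\log n)^\eta$ if $t=\frac12$, and $\tilde n=n$ otherwise. Then $n\,\omega_t(h)^{2\eta}\asymp h^{-m}$ for $h=h_n(t)$.

Put $\bar t=\min(t,s+\frac12)$, $h_n=h_n(\bar t)$ and $N_n=h_n^{-m}$, so that $r_n\asymp\omega_{\bar t}(h_n)^\eta$. Finally, let
$$\rho_n=h_n^s\quad\text{if }t\le s+\tfrac12,\qquad\rho_n=h_n^{2s^2/(s+t-1/2)}\quad\text{otherwise}.$$
For $\eta=1$ this is (1.2).

**Theorem 4.1.** *Consider case (S) or (L), with the prior $\Pi_n$ of Section 3 and $N_n$ as above.*

*(a) Under Condition 3, the conclusions of Theorem 3.1 hold.*

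*(b) If $\mathcal G$ has degree $(t,\eta)$, then for large $n$*
$$\sup_{\theta_0\in\mathcal F}\mathbb E\int\|\gamma-\gamma_0\|_2^2\,\Pi_n(d\theta\mid Y)\le C\rho_n.\tag{4.3}$$
*The constants depend on $\mathcal G$ only through those in Condition 3 and its reverse.*

In particular, the posterior and its mean converge in $L^2$ at rate $\rho_n^{1/2}$. The proof is in Appendix C. It uses only the embedding $\mathcal H\subset H^\delta$, except in case (L) with $t>s-\frac12$.

For comparison, take case (S) with $d=2$, $\delta=3$, and $\mathcal G$ of degree $(2,1)$. Formula (1.1), with $\eta=1$, $\zeta=\frac12$ and the interpolation estimate (C.5) below, gives the $L^2$ rate $n^{-3/40}$. Theorem 4.1 gives $n^{-3/20}$.

### 4.4 Unknown smoothness

Let $\mathcal I=[\underline\delta,\overline\delta]$ be an interval of permitted values of $\delta$ on which $t\le s+\frac12$. Assume that $\Theta$ carries the Gaussian field with covariance $(1-\Delta)^{-\underline\delta}$.

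For $\delta'\in\mathcal I$, let $N_n(\delta')$ be defined as above with $\delta'$ in place of $\delta$. Let $\mu_{n,\delta'}$ be the centred Gaussian measure with covariance $N_n(\delta')^{-1}(1-\Delta)^{-\delta'}$. With weights of the kind introduced in [20], define
$$\Pi_n^{\rm ad}=\mathbf 1_{\Theta_0}\sum_{\delta'}e^{-N_n(\delta')}\mu_{n,\delta'},$$
where $\delta'$ runs over $\mathcal I\cap(\underline\delta+\mathbb N_0/\log n)$.

**Theorem 4.2.** *Suppose that $\Theta_0$ is bounded in $\Theta$ and that $\mathcal G$ has degree $(t,\eta)$. Then $\Pi_n^{\rm ad}$ satisfies (4.3) for every $\delta\in\mathcal I$ and every $R$, with $\mathcal F$ defined by the $H^\delta$ norm.*

### 4.5 Sharpness

The following proposition is the benchmark for the rates above. It is proved in Appendix D, together with Theorem 4.4.

**Proposition 4.3.** *Let $\mathcal G$ have degree $(t,\eta)$. Suppose that $\mathcal F$ contains an $H^\delta$-ball centred at some $\theta_*$ with $\Gamma(\theta_*)\ne\emptyset$. Then*
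$$\inf_{\hat\gamma}\sup_{\theta_0\in\mathcal F}\mathbb E\|\hat\gamma-\gamma_0\|_2^2\asymp h_n(t)^s.$$

So $\rho_n$ is optimal for $t\le s+\frac12$ and is polynomially larger than the optimal rate otherwise. For star-shaped sets, this loss is a property of the prior.

**Theorem 4.4.** *Consider case (S) with $t>s+\frac12$, $\eta=1$ and $\Theta_0=\{\|\theta\|_\infty<1\}$, and let $R$ be large. Let $\Pi_n$ be the law of $a_n\theta'$ restricted to $\Theta_0$, for an arbitrary sequence $a_n>0$. If $\tilde\rho_n=o(\rho_n)$, then*
$$\liminf_{n\to\infty}\ \sup_{\mathcal G,\ \theta_0\in\mathcal F}\ \mathbb E\,\Pi_n\big(\|\gamma-\gamma_0\|_2^2>\tilde\rho_n\mid Y\big)\ge\tfrac12.$$
*The supremum is over all maps $\mathcal G$ into $\mathcal Y=H^{-t}$ with*
$$\tfrac18\|\gamma_1-\gamma_2\|_{-t}\le\|\mathcal G(\gamma_1)-\mathcal G(\gamma_2)\|\le8\|\gamma_1-\gamma_2\|_{-t}.$$

## 5 Photoacoustic and X-ray tomography

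Let $\Omega\subset\mathbb T^d$ be a smooth domain inside a fundamental cube. Choose $\Theta_0$ so that all images agree outside a fixed compact subset of $\Omega$.

For functions supported in such a set, the $L^2$ norms of the X-ray and Radon transforms are equivalent to the norms of $H^{-1/2}$ and $H^{-m/2}$ respectively [23, Theorem II.5.1]. These maps therefore have degrees $(\frac12,1)$ and $(\frac m2,1)$.

In quantitative photoacoustic tomography, the fluence $u_\gamma$ solves
$$L_\gamma u:=-\nabla\cdot(k\nabla u)+\gamma u=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.$$
The map $\gamma\mapsto\gamma u_\gamma$ has degree $(0,1)$ by [1, Lemmas 5.1 and 5.2]. The next lemma covers blurred energy data and measurements of the fluence itself.

**Lemma 5.1.** *Let $k$ and $\varphi$ be smooth and strictly positive. For $0\le t\le2$, the map $\gamma\mapsto(1-\Delta)^{-t/2}(\mathbf 1_\Omega\gamma u_\gamma)\in L^2(\mathbb T^d)$ has degree $(t,1)$. The map $\gamma\mapsto u_\gamma\in L^2(\Omega)$ has degree $(2,1)$.*

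*Proof.* By the maximum principle and $L^q$ regularity [25], $u_\gamma$ is uniformly bounded below and uniformly bounded in $W^{2,q}$ for a fixed $q>d$. After multiplication by a cutoff, $u_\gamma^{\pm1}$ are therefore multipliers of $L^2$ and $H^2$, and hence of $H^{-t}$.

Put $\chi=\gamma_1-\gamma_2$, $v=u_1-u_2$ and $G=\mathbf 1_\Omega(\gamma_1u_1-\gamma_2u_2)$. We have just shown that $\|\chi u_2\|_{-t}\asymp\|\chi\|_{-t}$. Moreover, $v$ vanishes on $\partial\Omega$, and
$$L_{\gamma_1}v=-\chi u_2,\qquad L_0v=-G.$$
Duality and $H^2$ regularity give $\|v\|_2\le C\min(\|\chi u_2\|_{-2},\|G\|_{-2})$. Since $G=\chi u_2+\gamma_1v$, it follows that $\|G\|_{-t}\asymp\|\chi u_2\|_{-t}$.

Finally, for a cutoff $\zeta\in C_c^\infty(\Omega)$ equal to one on the support of $\chi$, we have $\int\chi u_2\phi=-\int vL_{\gamma_1}(\zeta\phi)$. Hence $\|\chi u_2\|_{-2}\le C\|v\|_2$. ∎

Since $s>1+m/2\ge\frac32$, all these examples satisfy $t\le s+\frac12$. Both posteriors are therefore minimax optimal for them.

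## 6 Conclusions

Gaussian star-shaped and level set priors recover inclusions at the optimal rate whenever the degree of ill-posedness exceeds the smoothness of the interface by at most one half. Beyond this threshold we have found the exact worst-case rate of the star-shaped prior.

We have not shown that the fourth rate in (1.2) is exact for level sets, nor treated level set priors without the constraint (4.1). All our priors depend on $n$, $t$ and $\eta$, and Theorem 4.2 needs an a priori bound on $\|\theta\|_\Theta$.

## Appendix A. Interfaces and covering numbers

Fix $M$. For small $h>0$, put $N=h^{-m}$ and define $J$ by $2^{-J}\le h<2^{1-J}$. We write $\Gamma^\epsilon$ for the open $\epsilon$-neighbourhood of $\Gamma$.

**Charts.** The closure of $\mathcal S(M)$ in $C^1$ is compact. Each $\theta_*$ in this closure has a $C^1$-neighbourhood and finitely many smooth charts $(z,y)\in U\times I$, with $U\subset\mathbb R^m$ a ball and $I$ an interval, such that for every $\theta$ in the neighbourhood:

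- In each chart, $\Gamma(\theta)$ is a graph $y=b_\theta(z)$ that is uniformly Lipschitz and stays away from $\partial I$. The image $\Phi(\theta)$ takes one fixed value below the graph and another above it.
- The charts with $U$ replaced by $\frac12U$ cover $\Gamma(\theta)$. Outside them, $\Phi(\theta)=\Phi(\theta_*)$.

In case (S) we use polar coordinates with $y=\log(12|x|)$, so that $b_\theta=\theta$. In case (L) we use rotated Euclidean coordinates in which $\partial_y\theta\ge\tau/2$, and apply the implicit function theorem. Outside the charts, $\theta$ is then bounded away from the thresholds.

By compactness, the following hold uniformly over $\theta\in\mathcal S(M)$, with $\Gamma=\Gamma(\theta)$:
$$\operatorname{vol}(\Gamma^\epsilon\cap B(x,\varrho))\le C\epsilon\varrho^m,\qquad\operatorname{area}(\Gamma\cap B(x,\varrho))\le C\varrho^m.\tag{A.1}$$
Consequently, a neighbourhood of $\Gamma$ of width $O(2^{-j})$ meets $O(2^{jm})$ dyadic cubes of side $2^{-j}$. In case (L) we also have, for small $\epsilon$,
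$$|\theta(x)-c_i|\le\epsilon\ \Longrightarrow\ x\in\Gamma^{C\epsilon}.\tag{A.2}$$

We use a periodized Daubechies basis $(\psi_{jk})$ of sufficiently high regularity. If $\chi_j$ is the vector of coefficients of $\chi$ at level $j$, then $\|\chi\|_{-t}^2\asymp\sum_j2^{-2jt}|\chi_j|^2$; see [15, Chapter 4].

**Lemma A.1.** *Let $\theta\in\mathcal S(M)$, $\Gamma=\Gamma(\theta)$ and $\epsilon=h^s$. Consider the functions $\chi$ with $|\chi|\le L$ that vanish outside $\Gamma^{L\epsilon}$.*

*If $t\le\frac12$, they satisfy $\|\chi\|_{-t}\le C\omega_t(h)$. If $t>\frac12$, they are covered by $e^{CN}$ balls of $H^{-t}$ of radius $C\omega_t(h)$, and so are the measures on $\Gamma$ with density bounded by $L\epsilon$.*

*Proof.* The case $t=0$ follows from (A.1). For $t>0$, the same estimate shows that the entries of $\chi_j$ are at most $C2^{jd/2}2^{-jm}\min(\epsilon,2^{-j})$ in absolute value. Their absolute values sum to at most $C2^{jd/2}\epsilon$. Hence
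$$|\chi_j|^2\le C\epsilon\min(1,2^j\epsilon).$$
Summing over $j$ gives $\|\chi\|_{-t}^2\le C\epsilon^{1+2t}$ for $t<\frac12$, and $\|\chi\|_{-t}^2\le C\epsilon^2\log(1/\epsilon)$ for $t=\frac12$.

Let $t>\frac12$ and $\omega=\omega_t(h)$. For the measures too, the same computation gives $|\chi_j|^2\le C2^j\epsilon^2$. In both cases,
$$2^{-jt}|\chi_j|\le C\omega\,2^{(J-j)(t-1/2)}.$$
Thus the levels $j>J$ contribute at most $C\omega$ to the norm. For $j\le J$, the vector $2^{-jt}\chi_j$ lies in a fixed subspace of dimension $O(2^{jm})$. Approximating it to accuracy $\omega2^{j-J}$ requires at most $\exp(C2^{jm}(J-j+1))$ points. The product of these numbers over $j\le J$ is at most $e^{CN}$. ∎

## Appendix B. Testing

*Proof of Theorem 2.1.* Put $v_\theta=F(\theta)-F(\theta_0)$, and for $x>0$ let $B_x=\{\|v_\theta\|\le x\}$. By Jensen's inequality,
$$\int e^{\sqrt n\langle\xi,v_\theta\rangle-n\|v_\theta\|^2/2}\,d\Pi\ge\Pi(B_x)\,e^{\sqrt n\langle\xi,\bar v\rangle-nx^2/2},$$
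where $\bar v$ is the mean of $v_\theta$ over $B_x$, so that $\|\bar v\|\le x$. The right-hand side is at least $\Pi(B_x)e^{-3nx^2/2}$, except with probability $e^{-nx^2/2}$. Hence, for every test $\Psi$ and every Borel set $B$,
$$\mathbb E\,\Pi(B\mid Y)\le e^{-nx^2/2}+\mathbb E\Psi+\frac{e^{3nx^2/2}}{\Pi(B_x)}\int_B\mathbb E_\theta(1-\Psi)\,\Pi(d\theta).\tag{B.1}$$

Let $C_0\ge4C_2$. From each covering set that contains a point with $\|v_\theta\|>C_0r$, choose one such point, and let $v$ be the corresponding vector. Let $\Psi$ reject if $\langle Y-F(\theta_0),v\rangle>\|v\|^2/2$ for one of these $v$. Then $\mathbb E\Psi\le e^{C_2N-C_0^2N/8}$.

On the covering set belonging to $v$, we have $\langle v_\theta,v\rangle\ge\frac34\|v\|^2$, so $\mathbb E_\theta(1-\Psi)\le e^{-C_0^2N/32}$. Now apply (B.1) with $x=C_1r$, use A.1 and A.2, and take $C_0$ large. ∎

## Appendix C. Proofs of Theorems 4.1 and 4.2

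To treat both theorems together, fix a compact interval $\mathcal I\subset(1+d'/2,\infty)$ containing $\delta$. We consider centred Gaussian measures $\mu$ on $\Theta$ such that, for some $\delta'\in\mathcal I$,
$$\|g\|_{H^{\delta'}}\le Ch^{m/2+\delta-\delta'}\|g\|_\mu,\qquad\mu\big(\|w\|_\Theta\le1/\log(1/h)\big)\ge\tfrac12.\tag{C.1}$$
The law of $N^{-1/2}\theta'$ satisfies this with $\delta'=\delta$. All constants below are uniform in $\delta'\in\mathcal I$, and $h$ is small.

Call $\theta$ *$(h,L)$-regular* if $\theta=g+w$ where, for some $\delta'\in\mathcal I$,
$$\|g\|_{H^{\delta'}}\le Lh^{\delta-\delta'},\qquad\|w\|_\Theta\le1/\log(1/h),\qquad|w|\le Lh^s\ \text{ on }\Gamma(\theta).$$
In case (S), a function on the sphere is identified with a function on $\Gamma(\theta)$ by radial projection.

### C.1 Excess mass and metric entropy

**Lemma C.1.** *Assume (C.1). Let $T=\mathcal X$ in case (S), and let $T=\Gamma(\theta)^{2\sqrt d\,h}$ with $\theta\in\mathcal S(M)$ in case (L). For a suitable $C$, the set*
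$$B_T=\{w:\ \|w\|_\Theta\le1/\log(1/h),\ \ |w|\le Ch^s\text{ and }|\nabla w|\le Ch^{s-1}\text{ on }T\}$$
*satisfies $\mu(B_T)\ge e^{-CN}$.*

*Proof.* In case (S), use a partition of unity to transfer the problem to finitely many copies of $\mathbb T^m$. In both cases $s=\delta+(m-d')/2$. By (C.1), the variable $Z_{jk}=2^{jd'/2}\langle w,\psi_{jk}\rangle$ has standard deviation at most $Ch^s2^{(J-j)(\delta'-d'/2)}$.

The number of wavelets whose support meets $T$ is $O(2^{jm})$ for $j\le J$, and $O(N2^{(j-J)d'})$ for $j>J$. Choose $\alpha>0$ with $\delta'-d'/2\ge1+2\alpha$ on $\mathcal I$. For these wavelets, require
$$|Z_{jk}|\le h^s2^{j-J}\quad(j\le J),\qquad|Z_{jk}|\le h^s2^{-(j-J)(1+\alpha)}\quad(j>J).$$
Summing the wavelet series gives the stated bounds on $w$ and $\nabla w$. By (G3), the negative logarithm of the probability of all these constraints is at most
$$C\sum_{j\le J}2^{jm}(J-j+1)+CN\sum_{i\ge1}2^{id'}e^{-c4^{\alpha i}}\le CN.$$
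One more use of (G3) adds the constraint on $\|w\|_\Theta$. ∎

**Lemma C.2.** *Assume (C.1) and (4.2). Then $\mathcal S(M)$ has a decomposition as in Condition 1, with $\mu$ in place of $\mu_n$ and $\omega_t(h)^\eta$ in place of $r_n$. Every element of the resulting set $\mathcal A$ of Lemma 3.2 is $(h,L')$-regular, with $L'$ independent of $h$.*

*Proof.* In case (S) take one piece, with $B_P=B_{\mathcal X}$.

In case (L), label each closed dyadic cube of side $2^{-j}$, $j\le J$, as an interface cube if it meets $\Gamma(\theta)$. Otherwise label it by the constant value of $\Phi(\theta)$ on it. In passing from level $j$ to level $j+1$, only the children of the $O(2^{jm})$ interface cubes need new labels. So at most $e^{CN}$ labellings occur, and we take the functions with a given labelling as a piece $P$. Let $B_P=B_T$, where $T$ is the tube of one fixed member of $P$. This tube contains all interface cubes of level $J$, and hence the interface of every member of $P$.

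Let $\theta_1,\theta_2\in P\cap(\vartheta+3B_P)$. We claim that $\Phi(\theta_1)-\Phi(\theta_2)$ vanishes outside $\Gamma(\theta_1)^{Ch^s}$. This is clear in case (S). In case (L), a point $x$ where the two images differ lies in an interface cube of level $J$, so $|\theta_1(x)-\theta_2(x)|\le Ch^s$. Some threshold lies between $\theta_1(x)$ and $\theta_2(x)$, and (A.2) proves the claim.

Lemma A.1 and (4.2) now give the required covering. Finally, an element of $\mathcal A\cap P$ has the form $g+w$ with $\|g\|_\mu\le L\sqrt N$ and $w\in B_P$. It is regular by (C.1). ∎

### C.2 Small ball estimate

**Lemma C.3.** *Assume (C.1) and $t\le s+\frac12$. There is $M=M(R)$ with the following property. For each $\theta_0\in\mathcal F$ there are $g$ with $\|g\|_{H^\delta}\le C$ and a Borel set $E$ with $\mu(E)\ge e^{-CN}$, such that every $\theta\in g+E$ lies in $\mathcal S(M)$ and satisfies*
$$\|\Phi(\theta)-\Phi(\theta_0)\|_{-t}\le C\omega_t(h).$$

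*Proof.* Write $\Gamma_0=\Gamma(\theta_0)$, $\omega=\omega_t(h)$ and $\chi(w)=\Phi(\theta_0+w)-\Phi(\theta_0)$. Let $B_1=B_T$, where $T$ is the tube of $\theta_0$. For $w\in B_1$, the function $\theta_0+w$ lies in $\mathcal S(M)$ and can be described in the charts of $\theta_0$. In a chart, put $b=b_{\theta_0}$ and $u=b_{\theta_0+w}-b$.

In case (S), $u=w$. In case (L), the mean value theorem gives
$$w(z,b)+u\,\partial_y(\theta_0+w)(z,y^*)=0\tag{C.2}$$
for some $y^*$ between $b$ and $b+u$. In both cases $|u|\le Ch^s$. If $t\le\frac12$, Lemma A.1 proves the claim with $g=\theta_0$ and $E=B_1$. From now on let $p=t-\frac12\in(0,s]$.

*Step 1: linearization.* Put $\beta=p/s$. Then $\beta\le1$ and $\beta<t-\frac12$, so $H^t(\mathbb R)$ embeds in $C^{0,\beta}$. For a test function $\phi$ supported in a chart,
$$\Big|\int_b^{b+u}\phi(z,y)\,dy-u\,\phi(z,b)\Big|\le C|u|^{1+\beta}\|\phi(z,\cdot)\|_{H^t(\mathbb R)}.$$
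Here $|u|^{1+\beta}\le C\omega$. Integrate in $z$ and sum over a smooth partition of unity, absorbing Jacobians into the test functions. This gives
$$\|\chi(w)-(w+e(w))\sigma\|_{-t}\le C\omega,\tag{C.3}$$
where $\sigma$ is a fixed signed measure on $\Gamma_0$ with bounded density, and $e(w)$ is a function on $\Gamma_0$.

In case (S), $e(w)=0$. In case (L), $\sigma=(\kappa_{i+1}-\kappa_i)|\nabla\theta_0|^{-1}dS$ on $\{\theta_0=c_i\}$, and $e(w)$ is obtained by gluing the functions $-u\,\partial_y\theta_0(z,b)-w(z,b)$ with the partition of unity. Since $\theta_0$ is bounded in $C^2$ and $|\nabla w|\le Ch^{s-1}$ on $T$, equation (C.2) gives $|e(w)|\le Ch^{2s-1}$.

*Step 2: the linear term.* By Lemma A.1, $B_1$ is covered by $e^{CN}$ translates of the closed, convex, symmetric set $B_2=\{\|w\sigma\|_{-t}\le C\omega\}$. By (G2) and (G3), the set $B_0=B_1\cap B_2$ satisfies
$$\mu(B_0)\ge e^{-CN}\mu(B_1)^2.\tag{C.4}$$
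In case (S) we are done, with $g=\theta_0$ and $E=B_0$. The same choice works in case (L) if $p\le s-1$, because then $\|e(w)\sigma\|_{-t}\le Ch^{2s-1}\le C\omega$ by the trace theorem.

*Step 3: cancelling the nonlinear term.* Consider case (L) with $p>s-1$. Since $s>2$, we have $t>\frac32$. By Lemma A.1 and the pigeonhole principle, there is a Borel set $E\subset B_0$ with $\mu(E)\ge e^{-CN}$ on which the measures $e(w)\sigma$ differ from one another by at most $C\omega$ in $H^{-t}$. Fix $w_1\in E$ and put $e_1=e(w_1)$.

Take a smooth nonnegative partition of unity at scale $h$ with bounded overlap. Let $\varphi_k$ be its $O(N)$ members that do not vanish identically on $\Gamma_0$. The measure $\sigma$ has constant sign on each of their supports. Define
$$\bar e_k=\frac{\int e_1\varphi_k\,d\sigma}{\int\varphi_k\,d\sigma},\qquad v=-\sum_k\bar e_k\varphi_k.$$
Then $|v|\le Ch^{2s-1}$, $|\nabla v|\le Ch^{2s-2}$ and $\|v\|_{H^\delta}\le Ch^{s-1}$.

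Each measure $\varphi_k(e_1-\bar e_k)\sigma$ has total mass zero. Poincaré's inequality on graph patches of size $O(h)$ and the trace theorem therefore give
$$\Big|\int\phi\,(e_1+v)\,d\sigma\Big|\le Ch^{2s}\|\nabla\phi\|_{L^1(\Gamma_0)}\le Ch^{2s}\|\phi\|_{H^t}.$$

For $w\in E$, the function $w+v$ satisfies the bounds defining $B_1$ with larger constants, so (C.3) applies to it. Put $u'=b_{\theta_0+w+v}-b_{\theta_0+w}$. As in (C.2),
$$v(z,b+u)+u'\,\partial_y(\theta_0+w+v)(z,y^{**})=0$$
for an intermediate point $y^{**}$. Hence $|u'|\le Ch^{2s-1}$ and $-u'\partial_y\theta_0(z,b)-v(z,b)=O(h^{3s-2})$. This shows that $|e(w+v)-e(w)|\le Ch^{2s}$.

Now decompose
$$w+v+e(w+v)=w+(v+e_1)+(e(w)-e_1)+(e(w+v)-e(w)).$$
Since $h^{2s}\le\omega$, each of the four terms, multiplied by $\sigma$, has $H^{-t}$ norm $O(\omega)$. So the claim holds with $g=\theta_0+v$. ∎

### C.3 Stability

**Lemma C.4.** *Let $t\ge0$, and let $\theta,\theta_0\in\mathcal S(M)$ be $(h,L)$-regular. If $\chi=\Phi(\theta)-\Phi(\theta_0)$ satisfies $\|\chi\|_{-t}\le L\omega_t(h)$, then $\|\chi\|_2^2\le Ch^s$.*

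*Proof.* *Step 1: interpolation.* At level $j$, only $O(2^{jm})$ wavelet coefficients of $\chi$ are nonzero, and each is $O(2^{-jd/2})$. Hence $\|\chi\|_2^2\le C(2^{2jt}\|\chi\|_{-t}^2+2^{-j})$ for every $j\ge0$. Optimizing in $j$ gives
$$\|\chi\|_2^2\le C\|\chi\|_{-t}^{2/(1+2t)}.\tag{C.5}$$
This proves the lemma for $t<\frac12$.

Let $t\ge\frac12$, and suppose that $h^{-s}\|\chi\|_2^2\to\infty$ along a sequence with $h\to0$. After passing to a subsequence, $\theta$ and $\theta_0$ converge in $C^1$. By (C.5) the two limits have the same image. Since the $\kappa_i$ are distinct, they have the same interfaces with the same orientation, so one family of charts serves for both.

Fix a chart and a cutoff $\zeta\in C_c^\infty(U)$ equal to one on $\frac12U$. Put $u=b_\theta-b_{\theta_0}$, which tends to zero uniformly. It suffices to prove that $\|\zeta u\|_2\le Ch^s$, since summing $\|\zeta u\|_1$ over the charts then gives a contradiction.

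*Step 2: the layer is thin.* For $z\in\operatorname{supp}\zeta$, the region between the two Lipschitz graphs contains a ball of radius $c|u(z)|$. On this ball $\chi$ is a nonzero constant. Testing against a bump function gives $|u(z)|^{t+d/2}\le C\omega_t(h)$. Since $s-\frac12>d/2$, there is $c_0>0$ such that $|u|\le h^{1+c_0}$ on $\operatorname{supp}\zeta$ for small $h$.

*Step 3: the graphs have small high frequencies.* Let $P_h$ be the Fourier projection onto frequencies at most $1/h$ in $\mathbb R^m$. We claim that
$$\|(1-P_h)(\zeta b_\theta)\|_2\le Ch^s,\tag{C.6}$$
and likewise for $\theta_0$. In case (S) this is immediate from $b_\theta=g+w$.

In case (L), let $g=\sum_{q\ge0}g_q$ be a smooth Littlewood–Paley decomposition, and let $\tilde g=\sum_{q\le J}g_q$. Then $\tilde g$ has the same $C^1$ limit as $\theta$, so $\tilde b=b_{\tilde g}$ is defined. Put $s'=\delta'-\frac12$ and $G_{q,j}(z)=\sup_{y\in I}|\nabla^jg_q(z,y)|$. Bernstein's inequality and the bound $\sup_I|F|^2\le C\int_I(|F|^2+|F||F'|)$ give
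$$\|G_{q,j}\|_2\le C2^{q(j-s')}h^{s-s'}\quad(j\ge0),\qquad\|G_{q,j}\|_\infty\le C2^{q(j-1)}\quad(j\ge1).$$
Since $|b_\theta-\tilde b|\le C|\theta-\tilde g|(z,b_\theta)\le C(h^s+\sum_{q>J}G_{q,0})$, we obtain $\|b_\theta-\tilde b\|_2\le Ch^s$.

Fix an integer $k>\max\mathcal I$. Implicit differentiation bounds $|\nabla^k\tilde b|$ by a finite sum of products $C\prod_i|\nabla^{j_i}\tilde g|(z,\tilde b)$, with $j_i\ge2$ and $\sum_i(j_i-1)=k-1$. For $2\le j\le k$, put $\lambda_j=(j-1)/(k-1)$. Interpolating between the two bounds above gives
$$\sum_{q\le J}\|G_{q,j}\|_{2/\lambda_j}\le C\sum_{q\le J}\big(2^{q(k-s')}h^{s-s'}\big)^{\lambda_j}\le Ch^{(s-k)\lambda_j}.$$
Since $\sum_i\lambda_{j_i}=1$, Hölder's inequality gives $\|\nabla^k\tilde b\|_2\le Ch^{s-k}$. As $\tilde b$ is bounded, $\|\zeta\tilde b\|_{H^k}\le Ch^{s-k}$, and (C.6) follows.

*Step 4: the low frequencies are seen by the data.* Put $v=P_h(\zeta u)$. For $h^{1+c_0}\le\varrho\le h$, mollification produces a smooth function $\Psi_\varrho$ with the following properties over $\operatorname{supp}\zeta$. It equals one where $|y-b_{\theta_0}(z)|\le\varrho$, it vanishes where $|y-b_{\theta_0}(z)|\ge C\varrho$, and $|\nabla^j\Psi_\varrho|\le C_j\varrho^{-j}$.

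Let $\phi_\varrho(z,y)=\zeta(z)v(z)\Psi_\varrho(z,y)$. By Step 2,
$$\int\chi\phi_\varrho\,dz\,dy=\kappa\int\zeta uv\,dz=\kappa\|v\|_2^2,$$
where $\kappa\ne0$ is the jump across the graph, with the appropriate sign. Bernstein's inequality gives
$$\|\phi_\varrho\|_{H^j}\le C\varrho^{1/2-j}\|v\|_2$$
for integers $j\ge0$, and interpolation extends this to real $j\ge0$.

If $t>\frac12$, take $\varrho=h$. Duality gives $\|v\|_2\le Ch^{1/2-t}\omega_t(h)=Ch^s$.

If $t=\frac12$, let $\phi$ be the average of the functions $\phi^{(i)}=\phi_{2^{-i}h}$ for $1\le i\le K=\lfloor c_0\log_2(1/h)\rfloor$. For $i\le j$,
$$|\langle\phi^{(i)},\phi^{(j)}\rangle_{H^{1/2}}|\le\|\phi^{(i)}\|_{H^1}\|\phi^{(j)}\|_2\le C2^{-(j-i)/2}\|v\|_2^2.$$
So $\|\phi\|_{H^{1/2}}\le CK^{-1/2}\|v\|_2$, and duality gives $\|v\|_2\le CK^{-1/2}\omega_{1/2}(h)\le Ch^s$.

Together with (C.6), this proves $\|\zeta u\|_2\le Ch^s$. ∎

### C.4 Completion of the proofs

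*Proof of Theorem 4.1.* Inequality (4.2) remains true with $\bar t$ in place of $t$. Lemmas C.2 and C.3, with $\bar t$, $h=h_n$ and $\delta'=\delta$, verify Conditions 1 and 2. This proves (a).

For (b), the proof of Theorem 3.1 shows that, apart from expected posterior mass $4e^{-N_n}$, the function $\theta$ lies in $\mathcal A$ and $\|\gamma-\gamma_0\|_{-t}\le C\omega_{\bar t}(h_n)$. Put $\ell_n=\rho_n^{1/s}$. Then $\ell_n\ge h_n$ and $\omega_t(\ell_n)=\omega_{\bar t}(h_n)$. Elements of $\mathcal A$ and of $\mathcal F$ are $(h_n,L')$-regular with $\delta'=\delta$, and hence $(\ell_n,L')$-regular. Lemma C.4 at scale $\ell_n$ gives $\|\gamma-\gamma_0\|_2^2\le C\rho_n$. The exceptional set contributes $O(e^{-N_n})$ to (4.3). ∎

*Proof of Theorem 4.2.* Fix the true $\delta$, and let $h=h_n$ and $N=N_n(\delta)$. For a grid point $\delta'$, let $s'$ and $h'$ be the corresponding smoothness and scale. For large $n$, the weights sum to at most one. By covariance comparison [24, Section 3.3], all components live on $\Theta$ and satisfy the second inequality in (C.1), uniformly in $\delta'$.

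The first inequality in (C.1) amounts to $(h')^{m/2}\le Ch^{m/2+\delta-\delta'}$. If $\delta'\ge\delta$, it holds because $m/2<s'$ and
$$h'=h^{1-A_1(s'-s)/(A_1s'+A_2)}.$$
If $|\delta'-\delta|\le K/\log n$, it holds with a constant depending on $K$, because then $h'\asymp h$ and $h^{\delta-\delta'}\asymp1$.

Take a grid point $\delta'\in(\delta-1/\log n,\delta]$. Its weight is at least $e^{-CN}$, and its RKHS norm is at most $C\sqrt N\|\cdot\|_{H^\delta}$. Lemma C.3 and (G1) give A.1 with some $C_1$.

If $\delta'<\delta-K/\log n$, then $N_n(\delta')\ge e^{cK}N$. Choose $K$ so that these components have total weight at most $\frac12e^{-4C_1^2N}$.

Since $\Theta_0=\mathcal S(M)$ for some $M$, Lemmas C.2 and 3.2 apply to each of the remaining $O(\log n)$ components. The union of the resulting sets satisfies A.2 and A.3, and it consists of $(h,L')$-regular functions. Theorem 2.1 and Lemma C.4 finish the proof. ∎

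## Appendix D. Proofs of Proposition 4.3 and Theorem 4.4

The first lemma compares packing and covering numbers in two norms, an idea used in [21, 22].

**Lemma D.1.** *Let $\theta_*$ be as in Proposition 4.3. For every $K_0$ and all small $h$, there are at least $\exp(K_0h^{-m})$ elements of $\mathcal F$ whose images satisfy, pairwise,*
$$\|\gamma_i-\gamma_j\|_2^2\ge c(K_0)h^s,\qquad\|\gamma_i-\gamma_j\|_{-t}\le C\omega_t(h).$$
*Here $C$ is independent of $K_0$. The elements can be chosen to differ from $\theta_*$ only near a prescribed point of the interface.*

*Proof.* Let $\varrho=h/K$ with $K$ large. Choose at least $c\varrho^{-m}$ points on $\Gamma(\theta_*)$, or on the sphere in case (S), that are $3\varrho$-separated. Attach to each a smooth bump of radius $\varrho$ and height $c\varrho^s$, constant on the concentric ball of radius $\varrho/2$.

Any sum of these bumps has $H^j$ norm at most $Cc\varrho^{\delta-j}$ for integers $j\ge0$. By interpolation its $H^\delta$ norm is at most $Cc$, so adding it to $\theta_*$ gives an element of $\mathcal F$ when $c$ is small.

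Different bumps change the image on disjoint sets, each of volume at least $c\varrho^{s+m}$. The Varshamov–Gilbert bound therefore gives $\exp(cK^mh^{-m})$ images at mutual squared $L^2$ distance at least $c\varrho^s$.

All of them agree with $\Phi(\theta_*)$ outside $\Gamma(\theta_*)^{Ch^s}$. By Lemma A.1, one ball of radius $C\omega_t(h)$ in $H^{-t}$ contains at least $\exp((cK^m-C)h^{-m})$ of them. ∎

*Proof of Proposition 4.3.* Let $h=h_n(t)$ and $N=h^{-m}$. The data distributions of the elements in Lemma D.1 have mutual Kullback–Leibler divergence at most $Cn\omega_t(h)^{2\eta}\le CN$. For large $K_0$, Fano's inequality shows that every test between them errs with probability at least $\frac12$ under one of them. This gives the lower bound.

For the upper bound, apply Lemmas C.2 and 3.2, which hold for every $t$, to the law of $N^{-1/2}\theta'$. For large $M$ and $L$ we have $\mathcal F\subset\mathcal A$. So $\mathcal F$ contains a net of at most $e^{CN}$ points with $d_{\mathcal G}$-mesh $C\omega_t(h)^\eta$. The uniform prior on this net satisfies Condition A. By Theorem 2.1 and Lemma C.4, its posterior mean has risk $O(h^s)$. ∎

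*Proof of Theorem 4.4.* Write $a=a_n$, $h=h_n$, $p=t-\frac12$ and $\alpha=s-m/2$, and let $\mu$ be the law of $a\theta'$. Here $r_n=h^{2s}$. Choose $\ell=\ell(n)$ with $1/\ell\in\mathbb N$, $\tilde\rho_n=o(\ell^s)$ and $\ell^s=o(\rho_n)$. Put
$$\lambda=\ell^{s+p},\qquad Q=\lambda^{-m/(2s)},\qquad V=(a/\sqrt\lambda)^{m/\alpha}=Q\,(a^2Q)^{m/(2\alpha)}.$$
Then $\lambda=o(r_n)$ and $N_n=o(Q)$.

By (3.1), the set $B_1=\{\|w\|_\infty\le h^s\}$ has measure at least $e^{-C-o(V)}$. In case (S), the derivations of (C.3) and (C.4) use only this supremum bound, and (C.4) holds for every centred Gaussian measure. Apply them with $\bar t$ at a point $\theta_1\in\mathcal F$, and then use (G1) and (B.1) with $\Psi=0$ and $x=Cr_n$. We conclude that, whenever $\|\Phi(\theta_1)-\gamma_0\|_{-t}\le r_n$,
$$\mathbb E\,\Pi_n(B\mid Y)\le o(1)+\mu(B)\exp\big(a^{-2}\|\theta_1\|_{\mathcal H}^2+o(V+Q)\big).\tag{D.1}$$
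This holds uniformly over Borel sets $B$ and over the forward maps in the theorem. Passing to subsequences, it suffices to treat two cases.

*Case 1: $a^2Q$ is bounded.* Then $a\to0$ and $V+Q=O(a^{-2})$. Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Let $\zeta\not\equiv0$ be a smooth function of $x_1^2+x_2^2$ on the sphere that vanishes near $\{x_1=x_2=0\}$. For a large integer $k$, put
$$\theta_1=\epsilon\,\ell^s\zeta\cos(\vartheta/\ell),\qquad\theta_0=\epsilon\,\ell^s\zeta\cos(k\vartheta/\ell).$$
For small $\epsilon=\epsilon(k)$, both lie in $\mathcal F$, and $\|\theta_1\|_{\mathcal H}\le C\epsilon$ with $C$ independent of $k$.

The difference $\chi$ of their images is supported in a spherical shell of thickness $O(\ell^s)$. As a function of $\vartheta$ it is $2\pi\ell$-periodic with mean zero, because the two cosines have the same distribution. On each sphere it therefore contains only harmonics of degree at least $1/\ell$, and its $H^{-p}$ norm there is $O(\ell^p)$. The trace theorem $H^t\to H^p$ on these spheres gives $\|\chi\|_{-t}\le C\lambda$. So (D.1) applies.

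Let $B=\{\theta\in\Theta_0:\|\gamma-\gamma_0\|_2^2\le\tilde\rho_n\}$. On $B$ we have $\|\theta-\theta_0\|_1=o(\ell^s)$, and hence $\langle\theta,\theta_0\rangle_{L^2}\ge\frac12\|\theta_0\|_2^2$. Under $\mu$, this inner product is centred normal with standard deviation at most
$$Ca\|\theta_0\|_{H^{-s}}\le Ca(\ell/k)^s\|\theta_0\|_2.$$
Thus $\mu(B)\le\exp(-c\epsilon^2k^{2s}/a^2)$, with $c$ independent of $k$. For large $k$, (D.1) gives $\mathbb E\,\Pi_n(B\mid Y)\to0$.

*Case 2: $a^2Q\to\infty$.* Then $a^{-2}+Q=o(V)$. Lemma D.1, at scale $\ell$ and with $\theta_*=0$, gives $\theta_0,\theta_1\in\mathcal F$ that vanish on a fixed hemisphere and whose images satisfy
$$\|\gamma_0-\gamma_1\|_2^2\ge c\ell^s,\qquad\varrho:=\|\gamma_0-\gamma_1\|_{-t}\le C\lambda.$$
Let $E=\{\theta\in\Theta_0:\|\Phi(\theta)-\gamma_0\|_{-t}\le2\varrho\}$. We first show that $\mu(E)\le e^{-cV}$.

In polar coordinates $(v,y)$, test $\Phi(\theta)-\gamma_0$ against a smooth function whose product with the Jacobian is $y\zeta(v)$ for $|y|\le1$. Here $\zeta\ge0$ is supported in the hemisphere and equals one on a cap. The result is $\frac12(\kappa_2-\kappa_1)\int\zeta\theta^2$. So on $E$ the $L^2$ norm of $\theta$ over the cap is at most $C\sqrt\lambda$.

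Take $K$ disjointly supported, $L^2$-normalized bumps in the cap, of width comparable to $K^{-1/m}$. Any linear combination $\psi$ of them satisfies
$$\|\psi\|_{H^{-s}}\ge\|\psi\|_2^2/\|\psi\|_{H^s}\ge cK^{-s/m}\|\psi\|_2.$$
Hence the vector of coefficients of $\theta$ along these bumps has covariance at least $ca^2K^{-2s/m}$ times the identity. Bounding its density by its maximum gives
$$\mu(E)\le\big(C\sqrt\lambda\,K^{\alpha/m}/a\big)^K=\big(C(K/V)^{\alpha/m}\big)^K.$$
The choice $K=\lfloor cV\rfloor$ proves that $\mu(E)\le e^{-cV}$. By (D.1), the expected posterior mass of $E$ tends to zero under either truth, uniformly over the forward maps in the theorem.

Let $\mathcal G_0$ be the inclusion into $H^{-t}$, and let $\bar\gamma=(\gamma_0+\gamma_1)/2$. Fix a two-dimensional subspace of $H^{-t}$ containing $\gamma_0-\gamma_1$. Define $S:H^{-t}\to H^{-t}$ by rotating each point $x$ about $\bar\gamma$, parallel to this subspace. The angle is $\pi$ if $\|x-\bar\gamma\|_{-t}\le\varrho/2$, is zero if $\|x-\bar\gamma\|_{-t}\ge\varrho$, and is linear in this distance in between.

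Both $S$ and $S^{-1}$ have Lipschitz constant at most $1+2\pi<8$. So $\mathcal G_1=S\circ\mathcal G_0$ is one of the forward maps in the theorem.

Since $\mathcal G_1(\gamma_1)=\mathcal G_0(\gamma_0)$, the data have the same law for the pairs $(\mathcal G_0,\theta_0)$ and $(\mathcal G_1,\theta_1)$. The two likelihoods agree outside $E$. Hence the total variation distance between the two posteriors tends to zero in mean.

For large $n$, the $L^2$ balls of radius $\tilde\rho_n^{1/2}$ around $\gamma_0$ and $\gamma_1$ are disjoint. For one of the two pairs, the ball around the truth therefore has expected posterior mass at most $\frac12+o(1)$. ∎
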